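\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dz}[1]{|#1|_{\TT}}

\begin{document}

\title{Optimal Gevrey estimates for Lindstedt series of tori in weakly dissipative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

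\begin{abstract}
We consider the Lindstedt series of a KAM torus and of its drift in an analytic family of conformally symplectic maps with conformal factor $1+O(\e^\alpha)$. For a frequency with Diophantine exponent $\tau$, Bustamante and de la Llave obtained the Gevrey exponent $2\tau/\alpha$ when the nonlinearity is a trigonometric polynomial. We obtain the exponent $\tau/\alpha$ without that hypothesis, and we show that it cannot be lowered.

For the dissipative standard map with a trigonometric potential, the $n$-th coefficient is at most $C^n(n/\log n)^{\tau n/\alpha}$. This bound is sharp for every non-constant potential, outside a set of amplitudes of Hausdorff dimension zero. For a fixed potential, the exponent is exactly $1/\alpha$ for almost every frequency and for a dense set of frequencies of constant type. This disproves a conjecture of Bustamante and Calleja. For frequencies of constant type we also recover the tori from the series by Borel summation.
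\end{abstract}

\maketitle

\section{Introduction}

Many models in mechanics are Hamiltonian up to a small friction proportional to the velocity. The corresponding maps are conformally symplectic: they multiply the symplectic form by a constant $\lambda$. An invariant torus with a prescribed Diophantine frequency survives the friction if a forcing $\mu$, the \emph{drift}, is adjusted \cite{CCL13}. When $\lambda=1-\e^\alpha$, the torus and the drift have formal expansions $\sum K_n\e^n$ and $\sum\mu_n\e^n$, the Lindstedt series. This paper is about the growth of their coefficients.

Calleja, Celletti and de la Llave \cite{CCL17} constructed these series. They showed that the series are asymptotic to true solutions on a complex domain which contains no disc around $\e=0$. Following numerical work in \cite{BC19}, Bustamante and de la Llave \cite{BL22} proved the bound $C^nn^{2\tau n/\alpha}$, where $\tau$ is the Diophantine exponent, for nonlinearities that are trigonometric polynomials. They asked whether the exponent can be improved, whether the hypothesis can be removed, and whether some resummation of the series produces the tori. In \cite{BL23} they gave an elementary proof of Gevrey bounds, again for trigonometric polynomials, and conjectured that analyticity suffices.

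Divergence of the series has been expected since \cite{CCL17}, which contains arguments for generic perturbations. We know of no earlier lower bound for the Gevrey exponent. For a sinusoidal nonlinearity, $\alpha=3$ and any frequency with $\tau=1$, numerical fits led Bustamante and Calleja to conjecture that the exponent is at most $0.307$ \cite[Conjecture 1]{BC20}. For the linear cohomology equation, Gevrey expansions in the multiplier and their summation were studied by Marmi and Sauzin \cite{MS03}.

Our upper bounds use the Newton method of \cite{CCL13}, together with the idea of \cite{BL22} of running it on shrinking discs and applying Cauchy estimates. We truncate in Fourier space, as is classical in KAM theory, and not in powers of $\e$. The same iterates are then estimated on two strips. The wide strip keeps the iteration defined, and on the narrow one the correction with cutoff $N$ has size $e^{-cN}$. Exponentially small corrections are also the source of Gevrey regularity in the frequency in \cite{Po00}.

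Our lower bounds come from poles at $\lambda=e^{2\pi ik\omega}$ whose residues are sums of terms with a common argument. This adapts the positivity known for the conservative semistandard map \cite{Da94}. We pass from the poles to the series by potential theory, in the manner of P\'erez-Marco \cite{PM01}.

\subsection{A preview of the main results}

Theorem \ref{thm:main} gives
\[
\|K_n\|+|\mu_n|\le C^nn^{\tau n/\alpha}
\]
for every non-degenerate analytic family, in every dimension. The map at $\e=0$ need not be integrable. The basic example is the dissipative standard map on $\TT^d\times\RR^d$,
\begin{equation}\label{dsm}
f_{\e,\mu}(x,y)=(x+y',y'),\qquad y'=(1-\e^\alpha)y+\mu-\e\nabla V(x).
\end{equation}
Take $d=1$, $\alpha=3$, $V'(x)=\frac t{2\pi}\sin2\pi x$ and the golden mean as frequency. Then \cite{BL22} gives the exponent $2/3$, and we obtain $1/3$. For all $t$ outside a set of Hausdorff dimension zero we prove that
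\[
\|K_n\|^{1/n}\asymp(n/\log n)^{1/3}\qquad(n\to\infty).
\]
For $t=1$, the exponent is exactly $1/3$ for almost every frequency, and also for a dense set of frequencies with $\tau=1$. Hence the conjecture of \cite{BC20} is false.

Every lower bound in this paper allows exceptions, either in the amplitude or in the frequency. We do not prove that there are none. In particular, we have no lower bound for the single case of the golden mean with $t=1$.

\subsection{Organization of the paper}

Section \ref{sec:pre} fixes notation and Section \ref{sec:res} states the results. The Newton step is defined in Section \ref{sec:step}, estimated in Section \ref{sec:est} and iterated in Section \ref{sec:it}. Section \ref{sec:dsm} treats trigonometric potentials, and Section \ref{sec:low} proves the lower bounds. The appendix contains two lemmas of potential theory.

\section{Preliminaries}\label{sec:pre}

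The letters $C$ and $c$ denote large and small positive constants, which may change from line to line.

\subsection{Analytic functions on the torus}

Let $\TT=\RR/\ZZ$, and let $\|g\|_\rho$ be the supremum of $|g|$ on $\TT^d_\rho=\{|\operatorname{Im}\theta_j|\le\rho\}$. We write $\hat g(k)$ for the Fourier coefficients, $\av g=\hat g(0)$ and $|k|=\sum|k_j|$. The projection on the modes $|k|\le N$ is $\Pi_N$, and $\Pi_N^\perp=\Id-\Pi_N$.

Let $0<\delta\le1$. Summing the inequality $|\hat g(k)|\le e^{-2\pi|k|\rho}\|g\|_\rho$ gives, for analytic $g$,
\begin{align}
\Big\|\sum m_k\hat g(k)e^{2\pi ik\cdot\theta}\Big\|_{s-\delta}&\le C\delta^{-\ell-d}\|g\|_s
&&\text{if }|m_k|\le C(1+|k|)^\ell,\ \delta\le s,\label{mult}\\
\|\Pi_N^\perp g\|_{s-2\delta}&\le C\delta^{-d}e^{-2\pi N(R-s+\delta)}\|g\|_R
&&\text{if }2\delta\le s\le R.\label{tail}
\end{align}

\subsection{Frequencies and Gevrey series}

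Given $\omega\in\RR^d$ and $k\in\ZZ^d$, put
\[
g^\pm(\theta)=g(\theta\pm\omega),\qquad z^k=e^{2\pi ik\cdot\omega},\qquad\eta_k=1-z^k .
\]

\begin{definition}
We write $\omega\in\DD(\nu,\tau)$ if $|\eta_k|\ge\nu|k|^{-\tau}$ for all $k\ne0$. If this holds for some $\nu,\tau>0$, then $\omega$ is \emph{Diophantine}, and $\tau(\omega)$ is the infimum of the possible $\tau$. We call $\omega$ \emph{$\tau$-approximable} if $\liminf_{|k|\to\infty}|k|^\tau|\eta_k|<\infty$.
\end{definition}

A Diophantine $\omega$ is $\tau$-approximable for every $\tau<\tau(\omega)$, and for $\tau=d$ by Dirichlet's theorem. Almost every $\omega$ has $\tau(\omega)=d$. The numbers in $\bigcup_\nu\DD(\nu,1)$ are those of \emph{constant type}, that is, with bounded partial quotients.

\begin{definition}
A series $\sum a_n\e^n$ is \emph{Gevrey with exponent $\beta\ge0$} if $\|a_n\|\le C^nn^{\beta n}$ for $n\ge1$. Its \emph{Gevrey index} is the infimum of these $\beta$.
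\end{definition}

\subsection{Set-up of the problem. The invariance equation}

Let $\Omega$ be an analytic symplectic form, with matrix $J$, on an open subset of $\TT^d\times\RR^d$. Let $K_0$ be a real analytic Lagrangian embedding of $\TT^d$ in this set. We consider maps $f_{\zeta,\mu}$ defined on a complex neighborhood of $K_0(\TT^d)$. They are jointly holomorphic in the point, in $\mu$ near $\mu_0\in\CC^d$ and in $\zeta$ near $0\in\CC^{d'}$. We assume
\begin{equation}\label{setup}
f_{\zeta,\mu}^*\Omega=\lambda(\zeta)\Omega,\qquad\lambda(0)=1,\qquad f_{0,\mu_0}\circ K_0=K_0^+,\qquad\omega\in\DD(\nu,\tau).
\end{equation}
In the theorems $\zeta=\e$ is a scalar, but Section \ref{sec:dsm} uses two parameters. The equation to be solved for $(K,\mu)$ is
\begin{equation}\label{inv}
E:=f_{\zeta,\mu}\circ K-K^+=0.
\end{equation}
Following \cite{CCL13}, we attach to $(K,\mu,\zeta)$ the matrices
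\begin{equation}\label{frame}
\begin{gathered}
P=DK,\qquad Q=J(K)^{-1}P(P^\top P)^{-1},\qquad M=[P\,|\,Q],\qquad L=P^\top J(K)P,\\
\Lambda=(M^+)^{-1}(Df_{\zeta,\mu}\circ K)M,\qquad S=\Lambda_{12},\qquad A=(M^+)^{-1}D_\mu f_{\zeta,\mu}\circ K.
\end{gathered}
\end{equation}
The indices $1,2$ refer to blocks of size $d$, and an index $0$ means evaluation at $(K_0,\mu_0,0)$. Since $P^\top J(K)M=[L\,|\Id]$ and $L_0=0$, the matrix $M_0$ is invertible. Moreover $\Lambda_0=\left(\begin{smallmatrix}\Id&S_0\\0&\Id\end{smallmatrix}\right)$; see Lemma \ref{lem:red}. We assume the non-degeneracy condition of \cite{CCL17,BL22}:
\begin{equation}\tag{HND}\label{HND}
\av{S_0}\text{ and }\av{A_{0,2}}\text{ are invertible.}
\end{equation}
We call $K$ \emph{normalized} if $\av{[M_0^{-1}(K-K_0)]_1}=0$.

There is at most one normalized formal power series solution of \eqref{inv} with constant term $(K_0,\mu_0)$. Indeed, let $(M_0W,\sigma)$ be a coefficient of lowest degree in the difference of two such solutions. Then
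\[
W_1-W_1^++S_0W_2+A_{0,1}\sigma=0,\qquad W_2-W_2^++A_{0,2}\sigma=0.
\]
The second equation forces $\sigma=0$ and $W_2$ constant. The first then forces $W_2=0$ and $W_1$ constant, and the normalization gives $W_1=0$.

For the map \eqref{dsm} we take $K_0(\theta)=(\theta,\omega)$ and $\mu_0=0$. Then $M_0$, $S_0$ and $A_{0,2}$ are identity matrices, so \eqref{HND} holds for every analytic $V$.

\section{Statement of the main results}\label{sec:res}

\subsection{Main Theorem}

\begin{theorem}[Main Theorem]\label{thm:main}
Assume \eqref{setup} and \eqref{HND}, with $\zeta=\e\in\CC$ and $\lambda(\e)=1+O(\e^\alpha)$ for an integer $\alpha\ge1$. Then \eqref{inv} has a unique normalized formal solution $\sum K_n\e^n$, $\sum\mu_n\e^n$, and there are $\rho_0,C>0$ such that
\[
\|K_n\|_{\rho_0}+|\mu_n|\le C^nn^{\tau n/\alpha}\qquad(n\ge1).
\]
\end{theorem}

\begin{theorem}\label{thm:trig}
Consider \eqref{dsm} with $V$ a trigonometric polynomial and $\omega\in\DD(\nu,\tau)$. For every $\rho\ge0$ there is $C$ such that
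\[
\|K_n\|_\rho+|\mu_n|\le C^n(n/\log n)^{\tau n/\alpha}\qquad(n\ge2).
\]
\end{theorem}

\subsection{Optimality of the estimates}

A \emph{polar} set is a subset of $\CC$ of logarithmic capacity zero. Borel polar sets have Hausdorff dimension zero, so the next statements hold in particular for almost every real $t$.

\begin{theorem}\label{thm:low}
Consider \eqref{dsm} with the potential $tV$, $t\in\CC$. Let $\omega$ be Diophantine and $\tau$-approximable.
\begin{itemize}
\item[(A)] Let $d\ge1$ and $V(x)=\sum_ke^{-|k|}e^{2\pi ik\cdot x}$. For $t$ outside a polar set,
\[
\limsup_{n\to\infty}\ n^{-\tau/\alpha}\|K_n\|_0^{1/n}>0.
\]
\item[(B)] Let $d=1$ and let $V$ be any non-constant real trigonometric polynomial. For $t$ outside a polar set,
\[
\limsup_{n\to\infty}\frac{\|K_n\|_0^{1/n}}{(n/\log n)^{\tau/\alpha}}>0,\qquad
\limsup_{n\to\infty}\frac{|\mu_n|^{1/n}}{(n/\log n)^{\tau/\alpha}}>0.
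\]
\item[(C)] In the setting of (B), let $\omega$ be of constant type. For $t$ outside a set of Hausdorff dimension zero there is $C$ such that, for all large $n$,
\[
C^{-n}(n/\log n)^{n/\alpha}\le\|K_n\|_0\le C^n(n/\log n)^{n/\alpha}.
\]
\end{itemize}
\end{theorem}

Letting $\tau$ increase to $\tau(\omega)$ in (B), we see that for every Diophantine $\omega$, and $t$ outside a polar set, both series have Gevrey index exactly $\tau(\omega)/\alpha$. One can also fix the potential and vary the frequency.

\begin{theorem}\label{thm:freq}
Consider \eqref{dsm} with $d=1$ and any non-constant real trigonometric polynomial $V$. The Gevrey index of $\sum K_n\e^n$ equals $1/\alpha$ for almost every $\omega$. The same holds for a dense set of $\omega$ of constant type.
\end{theorem}

\begin{remark}
The fits in \cite{BC20} use $100\le n\le300$. In that range the logarithmic slope of $(n/\log n)^{1/3}$ lies between $0.26$ and $0.28$. This may explain why the fitted exponents are smaller than $1/3$.
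\end{remark}

\subsection{Asymptotic estimates and Borel summation}

For $0<\kappa<\nu/2$, $\ell\ge\tau$ and $r>0$, define
\[
\UU_N=\{\zeta:\ |\zeta|<r,\ \ |\lambda(\zeta)-z^k|>\kappa|k|^{-\ell}\text{ for }0<|k|\le N\},\qquad\UU_\infty=\bigcap_N\UU_N,
\]
where $|\zeta|$ is the maximum norm. By the triangle inequality,
\begin{equation}\label{ball}
\UU_N\supset\{|\zeta|<r,\ |\lambda(\zeta)-1|\le\tfrac12\nu N^{-\tau}\}.
\end{equation}

\begin{theorem}\label{thm:asym}
Assume the hypotheses of Theorem \ref{thm:main}.
\begin{itemize}
\item[(A)] For every $\kappa,\ell$ there are $r,C>0$ and normalized solutions $(K_\e,\mu_\e)$ of \eqref{inv}, defined for $\e\in\UU_\infty$ and holomorphic in its interior, such that
\[
\Big\|K_\e-\sum_{j<n}K_j\e^j\Big\|_{\rho_0}+\Big|\mu_\e-\sum_{j<n}\mu_j\e^j\Big|\le C^nn^{\tau n/\alpha}|\e|^n\qquad(n\ge1).
\]
\item[(B)] Let $\lambda=1-\e^\alpha$ and $\tau=1$, and take $\ell=2$ and $\kappa$ small. The series $\mathcal B(y)=\sum_{n\ge1}K_ny^n/\Gamma(1+n/\alpha)$ converges near $0$ and continues analytically along $[0,\infty)$. For small $\e>0$,
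\[
K_\e=K_0+\int_0^\infty e^{-s}\mathcal B(\e s^{1/\alpha})\,ds.
\]
The same holds for $\mu_\e$.
\end{itemize}
\end{theorem}

\begin{remark}
The domain of \cite{CCL17} is given by inequalities $|\lambda-z^k|\ge c|\lambda-1|^m|k|^{-\tau}$. Near $0$ it lies in $\UU_\infty$ for $\ell=(m+1)\tau$ and small $\kappa$. To see this, use \eqref{ball} for those $k$ with $|\lambda-1|\le\frac12\nu|k|^{-\tau}$, and the given inequality for the others.
\end{remark}

All the upper bounds follow from the next lemma.

\begin{lemma}[Main Lemma]\label{lem:main}
Assume \eqref{setup} and \eqref{HND}. There is $\rho>0$ such that, for all $\kappa,\ell$ and all large enough $N_0$, the following holds for some $r>0$. Put $N_h=2^hN_0$. There are normalized pairs
\[
(K^0,\mu^0)=(K_0,\mu_0),\qquad(K^{h+1},\mu^{h+1})=(K^h+\Delta^h,\mu^h+\sigma^h),
\]
where $\Delta^h$ and $\sigma^h$ are holomorphic in $\zeta\in\UU_{N_h}$ and vanish at $\zeta=0$. On $\UU_{N_h}$, the corrections and the error $E^h$ of $(K^h,\mu^h)$ satisfy
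\begin{equation}\label{expsmall}
\|\Delta^h\|_{\rho/4}+|\sigma^h|\le e^{-\rho N_h},\qquad\|E^h\|_{\rho/4}\le e^{-\rho N_h}.
\end{equation}
The Taylor coefficients of $(K^h,\mu^h)$ at $0$ converge to those of a normalized formal solution of \eqref{inv}.
\end{lemma}

\section{Iterative step of the quasi-Newton method}\label{sec:step}

\subsection{Formulation of the step}

We look for a correction $\Delta=MW$ of $K$ and a correction $\sigma$ of $\mu$. With $\tilde E=(M^+)^{-1}E$, the Newton equation is $\Lambda W-W^++A\sigma=-\tilde E$. We replace $\Lambda$ by $\Lambda^*=\left(\begin{smallmatrix}\Id&S\\0&\lambda\Id\end{smallmatrix}\right)$ and discard the high modes in the second component:
\begin{equation}\label{newton}
W_1-W_1^+=-(SW_2+A_1\sigma+\tilde E_1),\qquad\lambda W_2-W_2^+=-\Pi_N(\tilde E_2+A_2\sigma).
\end{equation}
The error of the corrected pair is then
\begin{equation}\label{newerror}
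E_{\rm new}=M^+\left[(\Lambda-\Lambda^*)W+\begin{pmatrix}0\\ \Pi_N^\perp(\tilde E_2+A_2\sigma)\end{pmatrix}\right]+\mathcal R,
\end{equation}
where $\mathcal R$ is the Taylor remainder of $f$, of second order in $(\Delta,\sigma)$.

\subsection{Algorithm for the iterative step}

For $\zeta\in\UU_N$ put
\[
G_Ng=\sum_{0<|k|\le N}\frac{\hat g(k)}{\lambda-z^k}e^{2\pi ik\cdot\theta}.
\]
This operator satisfies \eqref{mult} with a constant independent of $N$.

\begin{algorithm}\label{algo}
\begin{enumerate}
\item Find $w,\sigma\in\CC^d$ from
\begin{equation}\label{avg}
\begin{pmatrix}\av S&\av{A_1-SG_NA_2}\\(\lambda-1)\Id&\av{A_2}\end{pmatrix}
\begin{pmatrix}w\\ \sigma\end{pmatrix}
=-\begin{pmatrix}\av{\tilde E_1-SG_N\tilde E_2}\\ \av{\tilde E_2}\end{pmatrix}.
\end{equation}
\item Set $W_2=w-G_N(\tilde E_2+A_2\sigma)$. By \eqref{avg}, the second equation of \eqref{newton} holds, and the right side of the first has zero average.
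\item Solve the first equation of \eqref{newton}, choosing $\av{W_1}$ so that $\av{[M_0^{-1}MW]_1}=0$.
\item Set $\Delta=MW$.
\end{enumerate}
\end{algorithm}

Fix $\rho\le1$ so that $K_0$ and $M_0^{\pm1}$ are holomorphic near $\TT^d_\rho$, and $K_0(\TT_\rho^d)$ lies inside the domains of $f$ and $J^{\pm1}$. We call $(K,\mu,\zeta)$ \emph{$\xi$-admissible on $\TT^d_R$} if
\[
\|K-K_0\|_R,\quad\|DK-DK_0\|_R,\quad|\mu-\mu_0|,\quad|\zeta|\ \le\ \xi.
\]
Consider $2\xi$-admissible data with $\rho/4\le R\le\rho$ and $\zeta\in\UU_N$. If $\xi$ is small, the matrices \eqref{frame}, $M^{-1}$ and the derivatives of $f$ and $J$ up to order two are defined and uniformly bounded. By \eqref{mult} with $\delta=\rho/4$, the upper right block in \eqref{avg} is bounded independently of $N$. The lower left block is $O(\xi)$, and the diagonal blocks are $O(\xi)$-close to those in \eqref{HND}. Hence the matrix in \eqref{avg} has a uniformly bounded inverse for small $\xi$. So does the matrix $\av{[M_0^{-1}P]_1}=\Id+O(\xi)$, which is inverted in step (3).

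We fix such a $\xi$, depending on $\kappa$ and $\ell$ but not on $N$. The algorithm is then well defined. It preserves the normalization and holomorphic dependence on $\zeta$, and it gives no correction when $E=0$.

\section{Estimates for the iterative step}\label{sec:est}

\subsection{The reducibility error}

We write $O(E)$ for a sum of products of uniformly bounded factors, where each product contains $DE$ or $J(K^++E)-J(K^+)$. The following identities are the approximate reducibility of \cite{CCL13}.

\begin{lemma}\label{lem:red}
For admissible data,
\[
\Lambda-\Lambda^*=\begin{pmatrix}0&0\\0&-L^+S\end{pmatrix}+O(E),\qquad\lambda L-L^+=O(E),\qquad\av L=0.
\]
\end{lemma}

\begin{proof}
Let $F=Df_{\zeta,\mu}\circ K$. Differentiating the definition of $E$ gives $FP=P^++DE$, which proves the claim for the first block column. By \eqref{setup}, $F^\top J(K^++E)F=\lambda J(K)$. Multiplying by $P^\top$ on the left and by $P$ on the right gives $L^++O(E)=\lambda L$. Multiplying by $P^\top$ and $Q$, and using $FQ=P^+S+Q^+\Lambda_{22}$, gives $L^+S+\Lambda_{22}+O(E)=\lambda\Id$.

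Finally, $L$ is the matrix of $K^*\Omega$. This form is exact, because $\Omega$ is closed, $K$ is homotopic to $K_0$, and $K_0^*\Omega=0$. Hence $\av L=0$.
\end{proof}

In particular, for $\zeta\in\UU_N$,
\begin{equation}\label{Lsplit}
L=G_N\big(O(E)\big)+\Pi_N^\perp L.
\end{equation}

\subsection{Estimates for the corrections and the new error}

\begin{lemma}\label{lem:step}
There is $b>0$ such that the following holds for all large $N$. Let $\delta=N^{-1/2}$ and $\rho/4\le s\le R\le\rho$. Let $(K,\mu,\zeta)$ be $\xi$-admissible on $\TT^d_R$, with $\zeta\in\UU_N$ and $N^b\|E\|_R\le\xi$. Then
\begin{align}
\|\Delta\|_{s-3\delta}+\|D\Delta\|_{s-3\delta}+|\sigma|&\le N^b\|E\|_s,\label{corr}\\
\|E_{\rm new}\|_{s-3\delta}&\le N^b\big(\|E\|_s^2+e^{-2\pi N(R-s+\delta)}\|E\|_R\big).\label{quad}
\end{align}
\end{lemma}

\begin{proof}
Write $X\lesssim Y$ if $X$ is at most $Y$ times a fixed power of $N$. Constants and powers of $\delta^{-1}$ are absorbed in this notation.

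By \eqref{avg}, $|w|+|\sigma|\lesssim\|E\|_s$. Applying \eqref{mult} three times, we find in turn that $\|W_2\|_{s-\delta}$, $\|W_1\|_{s-2\delta}$ and $\|D\Delta\|_{s-3\delta}$ are $\lesssim\|E\|_s$. This proves \eqref{corr}. The corrected data are therefore $2\xi$-admissible, and $\|\mathcal R\|_{s-3\delta}\lesssim\|E\|_s^2$.

Put $x=e^{-2\pi N(R-s+\delta)}$. We have $\|O(E)\|_{s-\delta}\lesssim\|E\|_s$ and $\|L\|_R\le C$. Lemma \ref{lem:red}, together with \eqref{Lsplit}, \eqref{mult} and \eqref{tail}, gives
\[
\|\Lambda-\Lambda^*\|_{s-2\delta}\lesssim\|E\|_s+x.
\]
Also $\|\Pi_N^\perp(\tilde E_2+A_2\sigma)\|_{s-2\delta}\lesssim x\|E\|_R$, by \eqref{tail}. Inserting these bounds in \eqref{newerror} and using $\|E\|_s\le\|E\|_R$ proves \eqref{quad}.
\end{proof}

\section{Iteration of the quasi-Newton method}\label{sec:it}

\subsection{Proof of the Main Lemma}

At step $h$ we apply Algorithm \ref{algo} with $N=N_h$. Let
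\[
R_0=\rho,\qquad R_{h+1}=R_h-3N_h^{-1/2},\qquad s_h=R_h-\rho/2.
\]
Take $N_0$ so large that Lemma \ref{lem:step} applies, $R_h\ge3\rho/4$ for all $h$, $2/N_0\le\xi$, and, for all $N\ge N_0$,
\begin{equation}\label{N0}
N^{-1}+N^be^{-2\pi\sqrt N}\le2^{-b-1},\qquad2^{2b+2}N^be^{-\pi\rho N}\le e^{-2\rho N}.
\end{equation}
For $\zeta\in\UU_{N_h}$ put $e_h=\|E^h\|_{R_h}$ and $y_h=2^{b+1}N_h^b\|E^h\|_{s_h}$. We claim that $(K^h,\mu^h,\zeta)$ is $\xi$-admissible on $\TT^d_{R_h}$, and that
\begin{equation}\label{ind}
e_h\le N_h^{-b-1},\qquad y_h\le e^{-\rho N_h}.
\end{equation}
Since $\|E^0\|_\rho\le C|\zeta|$, the claim holds for $h=0$ if $r$ is small. Assume it up to step $h$.

\emph{The wide strip.} Use Lemma \ref{lem:step} with $s=R=R_h$. The correction is at most $1/N_h$, and $\sum1/N_h=2/N_0\le\xi$, so admissibility persists. By \eqref{quad} and \eqref{N0},
\[
e_{h+1}\le\big(N_h^{-1}+N_h^be^{-2\pi\sqrt{N_h}}\big)e_h\le N_{h+1}^{-b-1}.
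\]

\emph{The narrow strip.} The algorithm does not depend on the strip, so Lemma \ref{lem:step} applies to the same correction with $s=s_h$ and $R=R_h$. Since $N_h^be_h\le1$,
\[
y_{h+1}\le\tfrac12y_h^2+2^{2b+1}N_h^be^{-\pi\rho N_h}\le e^{-2\rho N_h}=e^{-\rho N_{h+1}}.
\]
This proves the claim. As $s_h\ge\rho/4$, \eqref{expsmall} follows from \eqref{ind} and \eqref{corr}. At $\zeta=0$ all errors and corrections vanish.

By \eqref{ball}, $\UU_{N_h}$ contains a polydisc of radius $cN_h^{-\tau}$. By Cauchy estimates and \eqref{expsmall}, each Taylor coefficient of $(K^h,\mu^h)$ converges as $h\to\infty$, and each Taylor coefficient of $E^h$ tends to zero. A coefficient of $E^h$ is a continuous function of finitely many coefficients of $(K^h,\mu^h)$. Hence the limit is a normalized formal solution. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Put $\rho_0=\rho/4$ and $\beta=\tau/\alpha$. By \eqref{ball}, $\UU_{N_h}$ contains the closed disc of radius $\gamma_h=cN_h^{-\beta}$. For $n\ge1$, Cauchy estimates give $\|K_n\|_{\rho_0}+|\mu_n|\le\sum_he^{-\rho N_h}\gamma_h^{-n}$. Moreover,
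\begin{equation}\label{sum}
\sum_he^{-\rho N_h}\gamma_h^{-n}\le c^{-n}\sup_{N>0}\big(N^{\beta n}e^{-\rho N/2}\big)\sum_he^{-\rho N_h/2}\le C^nn^{\beta n}.
\end{equation}
Uniqueness was shown in Section \ref{sec:pre}. \qed

\subsection{Proof of Theorem \ref{thm:asym}}

(A) By \eqref{expsmall}, the pairs $(K^h,\mu^h)$ converge uniformly on $\UU_\infty$ to normalized solutions. Consider the Taylor remainder of order $n$ of $(\Delta^h,\sigma^h)$ at $\e\in\UU_\infty$. If $|\e|\le\gamma_h/2$, it is at most $2e^{-\rho N_h}(|\e|/\gamma_h)^n$. Otherwise it is at most
\[
e^{-\rho N_h}\Big(1+\sum_{j<n}(|\e|/\gamma_h)^j\Big)\le3e^{-\rho N_h}(2|\e|/\gamma_h)^n.
\]
Summing over $h$ and using \eqref{sum} proves (A).

(B) Let $\e=x^{-1/\alpha}$, with the principal branch, where $\operatorname{Re}x>X$ and $X\ge1$ is large. Then $\lambda=1-1/x$ satisfies $1-|\lambda|\ge\frac12|1-\lambda|^2$. If $|1-\lambda|\le\nu/(2|k|)$, then $|\lambda-z^k|\ge\nu/(2|k|)$. Otherwise $|\lambda-z^k|\ge1-|\lambda|\ge\nu^2/(8|k|^2)$. So $\e\in\UU_\infty$ when $\ell=2$ and $\kappa$ is small. By (A), $F(x)=K_\e-K_0$ is holomorphic on this half-plane, and
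\[
F(x)=\sum_{1\le j<n}K_jx^{-j/\alpha}+F_n(x),\qquad\|F_n(x)\|_{\rho_0}\le C^nn^{n/\alpha}|x|^{-n/\alpha}.
\]

The rest is Nevanlinna's argument \cite{So80}, which we repeat because of the fractional powers. For $Y>X$ set
\[
\phi(s)=\frac1{2\pi i}\int_{\operatorname{Re}x=Y}e^{sx}F(x)\frac{dx}x .
\]
The integral converges absolutely and does not depend on $Y$. It vanishes for $s\le0$ and is $O(e^{Ys})$. By Fourier inversion, $F(x)=\int_0^\infty e^{-s}\phi(s/x)\,ds$ for real $x>Y$. For $s>0$,
\begin{equation}\label{borel}
\phi(s)=\sum_{1\le j<n}\frac{K_js^{j/\alpha}}{\Gamma(1+j/\alpha)}+\frac1{2\pi i}\int_{\operatorname{Re}x=Y}e^{sx}F_n(x)\frac{dx}x.
\end{equation}
With $Y=n/s$, the last term is at most $(Cs^{1/\alpha})^n$. Hence $\phi(s)=\mathcal B(s^{1/\alpha})$ for small $s$.

Now fix $Y$, take $n=\alpha(m+1)$, and let $s$ vary in a compact subset of $(0,\infty)$. The $m$-th derivative of the integral in \eqref{borel} is at most $C^{m+1}m!$, by differentiation under the integral sign. The finite sum is holomorphic for $\operatorname{Re}s>0$ and locally bounded by $C^n$, so its $m$-th derivative has a bound of the same form. Thus $\phi$ is real analytic on $(0,\infty)$, and $\phi(y^\alpha)$ is the continuation of $\mathcal B$. The proof for $\mu_\e$ is the same. \qed

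\section{The case of the dissipative standard map}\label{sec:dsm}

We treat $\eta=1-\lambda$ as a second parameter, independent of $\e$. Put $\mu=\eta\omega+\tilde\mu$ and $K=(\theta+u,\ \omega+u-u^-)$. The invariance equation and the normalization become
\begin{equation}\label{hull}
\mathcal E(u,\tilde\mu):=u^+-(1+\lambda)u+\lambda u^--\tilde\mu+\e\nabla V(\theta+u)=0,\qquad\av u=0.
\end{equation}
Thus $\tilde\mu$ is the average of $\e\nabla V(\theta+u)$. For $k\ne0$, the $k$-th Fourier coefficient of this function equals $D_k\hat u(k)$, where
\begin{equation}\label{Dk}
D_k(\eta)=(1-z^k)(1-\lambda z^{-k})=z^{-k}\eta_k(\eta-\eta_k),\qquad
\frac1{D_k}=-z^k\sum_{m\ge0}\frac{\eta^m}{\eta_k^{m+2}}.
\end{equation}
These relations determine $u=\sum_{j\ge1}u_j\e^j$ and $\tilde\mu=\sum_{j\ge1}\tilde\mu_j\e^j$ recursively. Let $u_{j,m}$ and $\tilde\mu_{j,m}$ be the coefficients of $\e^j\eta^m$.

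Setting $\eta=\e^\alpha$ gives back the Lindstedt series. For the potential $tV$ and $n\geq1$ we get $K_n=(v_n,v_n-v_n^-)$, where
\begin{equation}\label{diag}
v_n=\sum_{j+\alpha m=n}t^ju_{j,m},\qquad\mu_n=\sum_{j+\alpha m=n}t^j\tilde\mu_{j,m},
\end{equation}
except that $\omega$ must be added to $\mu_\alpha$.

\begin{proposition}\label{prop:two}
If $V$ is a trigonometric polynomial and $\omega\in\DD(\nu,\tau)$, then
\[
\|u_{j,m}\|_0+|\tilde\mu_{j,m}|\le C^{j+m}j^{\tau m}.
\]
\end{proposition}

\begin{proof}
Let $a$ be the degree of $V$. Apply the Main Lemma with $\zeta=(\e,\eta)$, with drift $\tilde\mu$, and with $N_0\ge2a$. As in \cite{BL22}, we show that the order of the error in $\e$ doubles at each step.

Let $\mathcal T$ be the class of functions whose coefficient of $\e^j$ is, for each $j$, a trigonometric polynomial in $\theta$ of degree at most $aj$. This class is closed under sums, products, inverses and Fourier multipliers. If $u\in\mathcal T$ vanishes at $\e=0$, then $\e\nabla V(\theta+u)$ and $\e D^2V(\theta+u)$ belong to $\mathcal T$.

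We claim that $K^h-K_0$ belongs to $\mathcal T$ and vanishes at $\e=0$, and that $E^h=O(\e^{2^h})$. This is clear for $h=0$. Suppose it holds for $h$. Since $J$ is constant, every function in Algorithm \ref{algo} belongs to $\mathcal T$, and $W$, $\Delta^h$, $\sigma^h$ are $O(\e^{2^h})$. Since $N_h\ge2^{h+1}a$, we have $\Pi_{N_h}^\perp g=O(\e^{2^{h+1}})$ for all $g\in\mathcal T$. Then \eqref{Lsplit} and Lemma \ref{lem:red} give $\Lambda-\Lambda^*=O(\e^{2^h})$, and \eqref{newerror} gives $E^{h+1}=O(\e^{2^{h+1}})$. This proves the claim.

So only the steps with $2^h\le j$ contribute to the coefficient of $\e^j$. By \eqref{ball}, their corrections are holomorphic for $|\e|<r$, $|\eta|<cj^{-\tau}$. By \eqref{expsmall}, their sum is bounded there uniformly in $j$. Cauchy estimates finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trig}]
For $n\ge2$ and $1\le j\le n$,
\begin{equation}\label{elem}
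n^{j/4}j^{n-j}\le(2n/\log n)^n.
\end{equation}
To see this, write $j=xn/\log n$. If $x\le1$, then $n^{j/4}\le e^{n/4}$ and $j^{n-j}\le(n/\log n)^n$. If $x\ge1$, then $j\ge\sqrt n$, so the left side is at most $n^{-j/4}j^n=(xe^{-x/4}n/\log n)^n$, and $xe^{-x/4}<2$.

Now \eqref{diag}, Proposition \ref{prop:two} and \eqref{elem} give the theorem for $\rho=0$. Since $K_n$ has degree at most $an$, we have $\|K_n\|_\rho\le C^n\|K_n\|_0$.
\end{proof}

\section{Lower bounds}\label{sec:low}

\begin{proof}[Proof of Theorem \ref{thm:low}(A)]
By \eqref{Dk}, $\hat u_{1,m}(k)=-2\pi ik\,e^{-|k|}z^k\eta_k^{-m-2}$. There are infinitely many $k$ with $|\eta_k|\le C|k|^{-\tau}$. For each of them take $m=|k|$ and $n=1+\alpha m$. By \eqref{diag}, some component of $\hat v_n(k)$ is a polynomial in $t$, of degree at most $n$, whose linear coefficient has modulus at least $C^{-n}n^{\tau n/\alpha}$. Lemma \ref{lem:polar} concludes the proof.
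\end{proof}

From now on $d=1$ and $V'(x)=\sum_{0<|l|\le a}g_le^{2\pi ilx}$, with $g_{\pm a}\ne0$. We write $\dz x$ for the distance from $x$ to $\ZZ$.

\subsection{The residues at a resonance}

Expanding $V'(\theta+u)$ in powers of $u$ and iterating \eqref{hull} gives the usual tree expansion (compare \cite{BG99}):
\begin{equation}\label{tree}
\hat u_j(k)=\sum\ \prod_{v}\frac{g_{a_v}(2\pi ia_v)^{s_v}}{s_v!\,D_{k_v}(\eta)}.
\end{equation}
The sum is over plane rooted trees with $j$ vertices $v$, which carry labels $0<|a_v|\le a$. Here $s_v$ is the number of children of $v$. The \emph{momentum} $k_v$ is the sum of the labels in the subtree formed by $v$ and its descendants. All momenta are nonzero, and the root has momentum $k$. The same formula gives $\tilde\mu_j$, with the root having momentum zero and no divisor.

There are at most $(8a)^j$ labelled trees, and $\sum s_v=j-1$. Hence, for $B\ge1$,
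\begin{equation}\label{crude}
|\hat u_j(k)|,\ |\tilde\mu_j|\le(CB)^j\quad\text{if all the divisors that occur have modulus at least }1/B.
\end{equation}
The constant depends only on $V$, and the bound also holds for complex $\omega$.

\begin{lemma}\label{lem:res}
Let $\omega$ be irrational and $2\le q\le j<2q$. Assume that $\dz{la\omega}>\dz{qa\omega}$ for $0<l\le j$, $l\ne q$. Then the rational functions $\hat u_j(aj)$ and $\tilde\mu_{2q}$ of $\eta$ have a simple pole at $\eta_*=\eta_{aq}$, with residue of modulus at least $C^{-q}$.
\end{lemma}

\begin{proof}
The only divisor that vanishes at $\eta_*$ is $D_{aq}$, and $0<|D_{aq}'|\le2$. Write $z^{aq}=e^{2i\varphi}$ with $|\varphi|=\pi\dz{qa\omega}$. Then
\[
D_k(\eta_*)=2e^{i\varphi}\big(\cos\varphi-\cos(2\pi k\omega-\varphi)\big).
\]
If $\dz{k\omega}>\dz{qa\omega}$, the distance from $2\pi k\omega-\varphi$ to $2\pi\ZZ$ exceeds $|\varphi|$. Therefore
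\begin{equation}\label{phase}
e^{-i\varphi}D_{\pm al}(\eta_*)\in(0,4]\qquad(0<l\le j,\ l\ne q).
\end{equation}

In a tree for $\hat u_j(aj)$ all labels equal $a$, so the numerator is a positive multiple of $g_a^j(2\pi ia)^{j-1}$. At most one vertex has momentum $aq$, since two such vertices would have disjoint subtrees of size $q$. By \eqref{phase}, the trees with such a vertex have residues with a common argument. The chain alone contributes at least $C^{-q}$.

Now suppose that a tree for $\tilde\mu_{2q}$ has a vertex of momentum $aq$. The labels in its subtree add up to $aq$, and the remaining labels add up to $-aq$. So each part has exactly $q$ vertices, labelled $a$ and $-a$ respectively. The other $2q-2$ non-root vertices have momenta $\pm al$ with $0<l<q$. The numerator is a positive multiple of $(g_ag_{-a})^q(2\pi ia)^{q-1}(-2\pi ia)^q$. Again \eqref{phase} excludes cancellation, and the chain gives the bound.
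\end{proof}

\subsection{Proof of Theorem \ref{thm:low}(B)}

Given a large $k$ with $\dz{k\omega}\le Ck^{-\tau}$, let $q$ minimize $\dz{qa\omega}$ over $1\le q\le k$. This produces infinitely many $q$ for which Lemma \ref{lem:res} applies with $j=q$, and for which $|\eta_*|\le Cq^{-\tau}$. Let $F$ be either $\hat u_q(aq)$ or $\tilde\mu_{2q}$.

The poles of $F$ have order at most $2q$, and they lie among the points $\eta_k$ with $0<|k|\le2aq$. As $\omega$ is Diophantine, these points and $0$ are at mutual distances at least $q^{-C}$. Only boundedly many of them lie in the disc $|\eta|\le3|\eta_*|$. Indeed, such a $k$ has $\dz{ka\omega}\le5a\dz{qa\omega}$, while for $q$ consecutive values of $k$ the points $ka\omega$ are $\dz{qa\omega}$-separated modulo $1$.

Let $Z(\eta)$ be the product of $(\eta-\eta_k)^{2q}$ over the points $\eta_k\ne\eta_*$ in this disc. Then $\deg Z\le Cq$, the moduli of the coefficients of $Z$ add up to at most $C^q$, and $|Z(\eta_*)|\ge q^{-Cq}$. Choose a circle centered at $0$, with radius between $2|\eta_*|$ and $3|\eta_*|$, at distance at least $c|\eta_*|$ from all the $\eta_k$. On it $|ZF|\le q^{Cq}$, by \eqref{crude}. The only pole of $ZF$ inside it is $\eta_*$. By the residue theorem, the coefficient of $\eta^m$ in $ZF$ has modulus at least
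\[
|\eta_*|^{-m}\big(q^{-Cq}-2^{-m}q^{Cq}\big).
\]
Take $m=\lceil C'q\log q\rceil$ with $C'$ large. Then, for some $m'\in[m-Cq,m]$, the coefficient of $\eta^{m'}$ in $F$ has modulus at least $q^{-Cq}|\eta_*|^{-m}$.

Put $n=q+\alpha m'$ in the first case and $n=2q+\alpha m'$ in the second. Then $q\asymp n/\log n$, $q^q\le C^n$ and $m\ge(n-2q)/\alpha$. By \eqref{diag}, the polynomial $\hat v_n(aq)$ in $t$, respectively $\mu_n$, has a coefficient of modulus at least $C^{-n}(n/\log n)^{\tau n/\alpha}$. Lemma \ref{lem:polar} concludes the proof. \qed

\subsection{Proof of Theorem \ref{thm:low}(C)}

The upper bound is Theorem \ref{thm:trig}. The number $a\omega$ is of constant type, so the ratios of its successive continued fraction denominators are bounded. Fix a small $c'>0$. For large $n$, let $q$ be the largest such denominator below $c'n/\log n$, so that $q\asymp n/\log n$. Choose $j\in[q,q+\alpha)$ with $n=j+\alpha m$ for an integer $m$.

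For large $n$, the number $j$ is smaller than $2q$ and than the next denominator, so Lemma \ref{lem:res} applies. For $0<l\le j$ with $l\ne q$,
\[
\dz{la\omega}-\dz{qa\omega}\ge\min_\pm\dz{(l\pm q)a\omega}\ge c/q\ge c\dz{qa\omega}.
\]
Hence $|\eta_{al}|\ge(1+2c)|\eta_*|$, with a smaller $c$. The residue theorem on the circle $|\eta|=(1+c)|\eta_*|$ and \eqref{crude} give
\[
|\hat u_{j,m}(aj)|\ge|\eta_*|^{-m}\big(C^{-q}-(1+c)^{-m}q^{Cq}\big)\ge C^{-n}(n/\log n)^{n/\alpha},
\]
provided that $c'$ is small enough.

Consider the polynomial $P_n(t)=(n/\log n)^{-n/\alpha}\hat v_n(aj)$. By the last estimate, there is $t_0$ with $|t_0|=1$ and $|P_n(t_0)|\ge C^{-n}$. By Proposition \ref{prop:two} and \eqref{elem}, $|P_n|\le C^n$ on the disc of radius $R=n^{1/(4\alpha)}$. Jensen's formula shows that at most $Cn/\log n$ zeros $t_i$ of $P_n$ lie within $\sqrt R$ of $t_0$.

Fix $t$ and an integer $A\geq1$. If $n$ is large and $t$ is at distance at least $n^{-A}$ from all the zeros, then
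\[
\frac{|P_n(t)|}{|P_n(t_0)|}=\prod_i\frac{|t-t_i|}{|t_0-t_i|}\ge\big(n^{-A-1}\big)^{Cn/\log n}\,2^{-n}\ge C_A^{-n}.
\]
Let $X_A$ be the set of $t$ that lie within $n^{-A}$ of a zero of $P_n$ for infinitely many $n$. Since $P_n$ has at most $n$ zeros, $X_A$ has Hausdorff dimension at most $2/A$. The lower bound holds outside $\bigcap_AX_A$, which has dimension zero. \qed

\subsection{The coefficients near a rational frequency}

We now fix $t=1$. Let $k=aq$ with $q\ge2$, let $p$ be coprime to $k$, and write $\omega=p/k+x$. By \eqref{tree}, the Fourier coefficients of $u_{j,m}$ are meromorphic functions of $x$. Individual trees can have poles of high order at $x=0$, but these cancel. For the conservative map such cancellations were studied in \cite{BG99}. We derive what we need from the factorization of the linearized equation used in \cite{LM01}.

\begin{lemma}\label{lem:pole}
For $j<2q$, the function $u_{j,m}$ has a pole of order at most $m+2$ at $x=0$.
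\end{lemma}

\begin{proof}
We use formal series in $(\e,\eta)$ whose coefficients are trigonometric polynomials in $\theta$, meromorphic in $x$. Call such a series \emph{regular} if no coefficient has a pole at $x=0$. Say that it has \emph{type $i$} if each coefficient of $\e^j\eta^m$ has a pole of order at most $m+i$. Multiplication by a regular series preserves the type. Congruences are taken modulo $\e^{2q}$.

Let $U=\sum_{j<q}u_j\e^j$ and $\bar\mu=\sum_{j<q}\tilde\mu_j\e^j$. They involve only momenta of modulus less than $k$, so they are regular. So are $\chi=1+U'$, its inverse, and $E=\mathcal E(U,\bar\mu)$. The series $E$, $\Delta=u-U$ and $\sigma=\tilde\mu-\bar\mu$ are $O(\e^q)$. Put
\[
\mathcal L\Delta=\Delta^+-(1+\lambda)\Delta+\lambda\Delta^-+\e V''(\theta+U)\Delta.
\]
Then $\mathcal L\Delta\equiv\sigma-E$ and $\mathcal L\chi=E'$. Hence $Y=\chi\Delta^+-\chi^+\Delta$ and $w=\Delta/\chi$ satisfy
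\begin{equation}\label{LM}
Y-\lambda Y^-=\chi\mathcal L\Delta-\Delta\mathcal L\chi\equiv\chi(\sigma-E),\qquad w^+-w=\frac Y{\chi\chi^+}.
\end{equation}

Let $G$ remove the average and multiply the mode $l\ne0$ by $(1-\lambda z^{-l})^{-1}=z^l/(\eta-\eta_l)$. Each $\eta_l$ has at most a simple zero at $x=0$, so $G$ takes regular series to series of type $1$. Moreover $G\chi$ is regular, because $\chi$ has degree less than $k$. By \eqref{LM}, $Y\equiv\av Y+\sigma G\chi-G(\chi E)$. Averaging the two equations in \eqref{LM} gives
\[
\eta\av Y-\sigma\equiv-\av{\chi E},\qquad
\Big\langle\frac1{\chi\chi^+}\Big\rangle\av Y+\Big\langle\frac{G\chi}{\chi\chi^+}\Big\rangle\sigma\equiv\Big\langle\frac{G(\chi E)}{\chi\chi^+}\Big\rangle.
\]
The matrix of this system is regular, with determinant $1+O(\e)$. So $\av Y$, $\sigma$ and $Y$ have type $1$ modulo $\e^{2q}$. By the second equation in \eqref{LM}, $w-\av w$ has type $2$ modulo $\e^{2q}$. Finally $\av{\chi w}=0$ and $\av\chi=1$, so $\av w=-\av{\chi(w-\av w)}$. Thus $\Delta=\chi w$ has type $2$ modulo $\e^{2q}$.
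\end{proof}

\subsection{Proof of Theorem \ref{thm:freq}}

If $\tau(\omega)=1$, the Gevrey index is at most $1/\alpha$ by Theorem \ref{thm:main}. For the lower bound, fix an integer $A\ge2$, and put $m=Aq$ and $n=q+\alpha m$. Since $\hat u_j(k)=0$ for $j<q$,
\begin{equation}\label{split}
\hat v_n(k)=\sum_{0\le i<q/\alpha}\hat u_{q+\alpha i,\,m-i}(k)+\sum_{q/\alpha\le i\le m}\hat u_{q+\alpha i,\,m-i}(k).
\end{equation}
Let $\Phi(x)$ be the first sum multiplied by $(kx)^{m+2}$.

\emph{Step 1. Bounds for $\Phi$.} The constants in this step depend only on $V$, $\alpha$ and $A$. Let $x_0=1/(8k^2)$. The first sum involves only momenta $0<|l|<2k$. On the disc $|x|\le x_0$ we have $|\eta_l|\ge c/k$ for $l\ne\pm k$, and $|\eta_{\pm k}|\asymp k|x|$. By Lemma \ref{lem:pole}, $\Phi$ is holomorphic on this disc, and only the term $i=0$ contributes to $\Phi(0)$.

In the trees for $\hat u_q(k)$, all labels equal $a$ and the divisor $D_k$ occurs only at the root. At $x=\eta=0$, the other divisors equal $|\eta_{al}|^2\in(0,4]$. Hence $|D_k\hat u_q(k)|\ge C^{-q}$ at that point, and \eqref{Dk} gives $|\Phi(0)|\ge(2\pi)^{-m-2}C^{-q}$.

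On the circle $|x|=x_0$, use \eqref{crude} and Cauchy estimates on $|\eta|=c/k$. They give $|\hat u_{j,m'}(k)|\le(Ck^2)^j(Ck)^{m'}$ for $j<2q$. Therefore $|\Phi|\le C^qq^{4q}$ on the disc. For large $q$, uniformly in $p$, we conclude that
\begin{equation}\label{Phi}
|\Phi(0)|\ge C^{-q},\qquad\sup_{|x|\le x_0}|\Phi|\le q^{5q}|\Phi(0)|.
\end{equation}

\emph{Step 2. Good approximations.} Call $p/k$ \emph{$A$-good} for $\omega$ if $|x|<x_0$ and $|\Phi(x)|>q^{-q/(3\alpha)}|\Phi(0)|$. In this case $|kx|\le1/q$, so the first sum in \eqref{split} has modulus at least $C^{-q}q^{(A-1/(3\alpha))q}$.

Suppose that $\tau(\omega)=1$, and choose $\tau>1$ with $\tau(A-1/\alpha)\le A-1/(2\alpha)$. By Proposition \ref{prop:two}, the second sum has modulus at most
\[
nC^nn^{\tau(m-q/\alpha)}\le C^qq^{(A-1/(2\alpha))q},
\]
where $C$ now depends also on $\omega$. So $|\hat v_n(k)|\ge q^{(A-1)q}$ for every $A$-good fraction with $q$ large. Recall that $n=(1+\alpha A)q$. If there are infinitely many $A$-good fractions, the Gevrey index is thus at least $(A-1)/(1+\alpha A)$. If this happens for every $A$, the index is $1/\alpha$.

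To find good fractions we apply Lemma \ref{lem:min} to $\Phi$. By \eqref{Phi} we may take $H=5q\log q$ and $\gamma=1/(15\alpha)$.

\emph{Step 3. Almost every frequency.} Take $\delta=8/\log k$ and the normalized Lebesgue measure on the interval $|x|\le1/(k^2\log k)$. The real $x$ in this interval for which $p/k$ is not $A$-good have Lebesgue measure at most $Ck^{-2}(\log k)^{-1-\gamma/16}$. This is summable over the fractions $p/k$ in any bounded interval. By the Borel--Cantelli lemma, for almost every $\omega$, all but finitely many reduced fractions with
\begin{equation}\label{DS}
a\mid k,\qquad|\omega-p/k|<1/(k^2\log k)
\end{equation}
are $A$-good.

The theorem of Duffin and Schaeffer \cite{DS41} states the following, with $\varphi$ denoting Euler's function. If $\sum\psi(k)=\infty$ and
\[
\limsup_{N\to\infty}\ \sum_{k\le N}\frac{\varphi(k)}k\psi(k)\Big/\sum_{k\le N}\psi(k)>0,
\]
then almost every $\omega$ has infinitely many reduced fractions with $|k\omega-p|<\psi(k)$. Take $\psi(k)=1/(k\log k)$ on the large multiples of $a$, and $\psi=0$ elsewhere. The hypothesis holds because $\varphi(aq)\ge\varphi(q)$ and $\varphi(q)/q$ has a positive mean value. So \eqref{DS} has infinitely many solutions for almost every $\omega$. Since $\tau(\omega)=1$ almost everywhere, the first assertion follows.

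\emph{Step 4. Frequencies of constant type.} We construct the continued fraction of $\omega$ in stages. The initial string is arbitrary, which gives density. To each stage we assign a value of $A$, so that every value occurs infinitely often. Let $T$ be a large integer, to be fixed independently of the stage.

At a given stage, first append digits $1$ until the denominators are so large that \eqref{Phi} holds. Let $k_1<k_2$ be the last two denominators. Append the product $b$ of the primes that divide $a$ but not $k_1$. The new denominator $bk_2+k_1$ is coprime to $a$. So one more digit in $[1,a]$ produces a convergent $p/k$ with $a\mid k$. Let $k'$ be the preceding denominator.

Now continue the expansion at random. Take the next digit uniformly in $(T,2T]$, and all later digits independently and uniformly in $\{1,2\}$. If $\Theta$ is the resulting complete quotient, then
\[
Tk^2x=\pm\frac T{\Theta+k'/k}.
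\]
In particular $|x|\le\delta x_0$ with $\delta=8/T$. A cylinder of $i$ digits in $\{1,2\}$ has probability $2^{-i}$ and length at least $9^{-i}/2$. It follows that $\Theta/T$, and hence $Tk^2x$, lies in any given interval of length $y$ with probability at most $Cy^{\log2/\log9}$, where $C$ is absolute.

As $\log2/\log9>1/4$, Lemma \ref{lem:min} applies with an absolute constant $C_0$. For $T$ large, depending only on $\alpha$, some continuation therefore makes $p/k$ $A$-good. This is an open condition on $\omega$, so finitely many digits of that continuation guarantee it. We keep those digits and pass to the next stage.

The resulting $\omega$ has bounded partial quotients, and it has infinitely many $A$-good fractions for every $A$. Step 2 completes the proof. \qed

\appendix
\section{Two lemmas from potential theory}

The first lemma is the argument of \cite{PM01}.

\begin{lemma}\label{lem:polar}
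For $n$ in an infinite set, let $P_n$ be a polynomial of degree at most $n$ with a coefficient of modulus at least $C^{-n}$. Then $\limsup|P_n(t)|^{1/n}>0$ for $t$ outside a Borel polar set.
\end{lemma}

\begin{proof}
Suppose that the Borel set where $|P_n|^{1/n}\to0$ is not polar. Then it carries a compactly supported probability measure of finite logarithmic energy. By Egorov's theorem, the convergence is uniform on a compact set $X$ of positive measure, and $X$ is not polar. Bernstein's lemma \cite[Theorem 5.5.7]{Ra95} gives a constant $C_X$ such that $\max_{|t|\le1}|P|\le C_X^n\max_X|P|$ whenever $\deg P\le n$. Hence $\max_{|t|\le1}|P_n|^{1/n}\to0$. By Cauchy estimates, this contradicts the hypothesis.
\end{proof}

The second lemma is a variant of the classical minimum modulus estimates.

\begin{lemma}\label{lem:min}
For each $\gamma\in(0,1)$, the following holds for all small enough $\delta>0$. Let $\Phi$ be holomorphic on $|x|\le x_0$, with $\Phi(0)\ne0$ and $|\Phi|\le e^H|\Phi(0)|$, where $H>0$. Let $\mathbb P$ be a probability measure on $|x|\le\delta x_0$ such that
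\[
\int\Big(\frac{\delta x_0}{|x-y|}\Big)^{1/4}d\mathbb P(x)\le C_0\qquad\text{for all }y\in\CC.
\]
Then $\mathbb P\{|\Phi|\le e^{-\gamma H}|\Phi(0)|\}\le(1+C_0)\delta^{\gamma/16}$.
\end{lemma}

\begin{proof}
We may assume $x_0=1$. Let $y_1,\dots,y_N$ be the zeros of $\Phi$ in $|x|\le\sqrt\delta$, and let $B$ be their Blaschke product for the unit disc. Jensen's formula gives $N\le2H/\log(1/\delta)$.

The function $\log\big(e^H|\Phi(0)|\,|B/\Phi|\big)$ is nonnegative and harmonic on $|x|<\sqrt\delta$, and it is at most $H$ at $0$. By Harnack's inequality, on $|x|\le\delta$ it exceeds its value at $0$ by at most $3\sqrt\delta H$. For such $x$, each factor of $|B(x)/B(0)|$ is at least
\[
\frac{|x-y_i|}{2|y_i|}\ge\frac14\min\Big(1,\frac{|x-y_i|}\delta\Big).
\]
Consequently
\[
\log\Big|\frac{\Phi(0)}{\Phi(x)}\Big|\le3\sqrt\delta H+N\log4+\sum_{i=1}^N\log^+\frac\delta{|x-y_i|}.
\]
For small $\delta$, the first two terms on the right add up to at most $\gamma H/2$. On the set to be estimated, the last sum is therefore at least $\gamma H/2\ge\frac14\gamma N\log(1/\delta)$. In particular this set is empty if $N=0$. Otherwise, the inequality of arithmetic and geometric means shows that on this set
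\[
\frac1N\sum_{i=1}^N\max\Big(1,\frac\delta{|x-y_i|}\Big)^{1/4}\ge\delta^{-\gamma/16}.
\]
The left side has integral at most $1+C_0$, and Markov's inequality concludes the proof.
\end{proof}

\end{document}
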